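\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\R{\mathbb R}
\def\eps{\varepsilon}
\allowdisplaybreaks

\title[Entire solutions of arbitrary sign]
{Classification of the entire solutions of arbitrary sign of an elliptic equation with a gradient source term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p>2$ and $q>0$ we find all classical solutions of
$-\Delta u=|u|^{q-1}u|\nabla u|^p$ in $\R^n$, in every dimension and with no assumption on sign, growth, monotonicity or stability. Apart from the constants, they are the rotations and translations of an explicit family of one-dimensional profiles. This symmetry fails for every $p\in(0,2]$ when $n\ge2$. We also show that $-\Delta u=|u|^q|\nabla u|^p$ has only constant entire solutions when $p>1$. Each result removes both the positivity and the boundedness assumptions from a Liouville theorem of Filippucci, Pucci and Souplet. The symmetry proof combines a sharp gradient bound, the Alt--Caffarelli--Friedman formula and a sliding argument, and it extends to monotone nonlinearities.
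\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the entire solutions, possibly unbounded and sign-changing, of the equations
\be\label{odd}
-\Delta u=|u|^{q-1}u\,|\nabla u|^p\quad\text{in }\R^n
\ee
and
\be\label{even}
-\Delta u=|u|^{q}\,|\nabla u|^p\quad\text{in }\R^n,
\ee
where $p,q>0$ and $n\ge1$. By a solution we mean a function of class $C^2(\R^n)$. On positive functions both equations read
\be\label{pos}
-\Delta u=u^q|\nabla u|^p\quad\text{in }\R^n .
\ee

The Liouville problem for \eqref{pos} is now well understood. Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BVGHV} studied the range $p<2$. For $p\ge2$, Filippucci, Pucci and Souplet \cite{FPS} proved that positive bounded solutions are constant, and Bidaut-V\'eron \cite{BV} then removed the boundedness assumption. After the progress made in \cite{MW,Lu,LZ}, Wu, Yan and Zhu \cite{WYZ} showed, for $n\ge3$, that every positive solution of \eqref{pos} is constant provided that
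\be\label{range}
p\ge1,\qquad\text{or}\qquad 0<p<1\ \text{ and }\ (n-2)q+(n-1)p<n+\frac{2-p}{1-p}.
\ee
When \eqref{range} fails there are nonconstant positive radial solutions \cite{BVGHV}. Several of these papers also treat the $m$-Laplacian. See \cite{SWZ} for solutions bounded below when $u^q$ is replaced by $e^u$.

All these results require a one-sided bound on $u$. By contrast, the theorem of Lions \cite{Lions} for $q=0$ has no such restriction: if $p>1$, every solution of $-\Delta u=|\nabla u|^p$ in $\R^n$ is constant. We ask what happens for $q>0$ when nothing is assumed about $u$.

For \eqref{odd} new solutions appear. If $p>2$ and $c>0$, let $U_c:\R\to\R$ be the increasing bijection defined by
\be\label{Uc}
\int_0^{U_c(t)}\Bigl(c+\frac{p-2}{q+1}\,|s|^{q+1}\Bigr)^{\frac1{p-2}}ds=t .
\ee
Two differentiations show that $U_c$ solves \eqref{odd} with $n=1$. Our main theorem says that there is nothing else, whatever the dimension.

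\begin{thm}\label{thm1}
Let $q>0$.
\smallskip

(i) If $p>2$, then every nonconstant solution of \eqref{odd} has the form
$$u(x)=U_c(e\cdot x+t_0),\qquad c>0,\quad e\in S^{n-1},\quad t_0\in\R.$$

(ii) If $p=2$, then $u$ solves \eqref{odd} if and only if $\Psi(u)$ is harmonic, where
$\Psi(s)=\int_0^s\exp\bigl(|\tau|^{q+1}/(q+1)\bigr)d\tau$.
\smallskip

(iii) If $0<p<2$ and $n\ge2$, then \eqref{odd} has a bounded solution with the same sign as $x_1x_2$.
\smallskip

Hence, for $n\ge2$, all solutions of \eqref{odd} are one-dimensional if and only if $p>2$.
\end{thm}

For \eqref{even} we obtain the exact analogue of Lions' theorem.

\begin{thm}\label{thm2}
Let $q>0$.
\smallskip

(i) If $p>1$, then every solution of \eqref{even} is constant.
\smallskip

(ii) If $0<p\le1$ and $p+q>1$, then every nonconstant solution of \eqref{even} is positive.
\end{thm}

\begin{rem}{\rm
(a) Theorem~\ref{thm1} gives the optimal growth condition in the Liouville theorem of \cite{FPS}. For $p>2$ we have $U_c(t)\sim Lt^m$ as $t\to\infty$, where
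$$m=\frac{p-2}{p+q-1},\qquad L=m^{-m}\Bigl(\frac{q+1}{p-2}\Bigr)^{\frac1{p+q-1}}.$$
So a solution of \eqref{odd} is constant as soon as
$\liminf_{r\to\infty}r^{-m}\sup_{B_r}u<L$, and the constant $L$ is sharp. The theorem also shows that, for $n\ge2$, all bounded solutions of \eqref{odd} are constant if and only if $p\ge2$.
\smallskip

(b) Assertion (ii) of Theorem~\ref{thm1} is the classical Hopf--Cole transformation and is included for completeness. For positive solutions, Theorem~\ref{thm2}(i) is contained in \cite{BV,WYZ}, but our proof does not use these papers. If we do use \cite{BVGHV,WYZ}, Theorem~\ref{thm2} settles the whole superlinear range: for $n\ge3$, $p,q>0$ and $p+q>1$, equation \eqref{even} has only constant solutions if and only if \eqref{range} holds.
\smallskip

(c) Let $p>2$ and $\R^n_+=\{x_n>0\}$. Suppose that $u\in C^2(\R^n_+)\cap C^1(\overline{\R^n_+})$ satisfies the equation in \eqref{odd} in $\R^n_+$ and vanishes on the boundary. Its odd extension is a $C^1$ weak solution of \eqref{odd}, hence a classical one. Therefore $u\equiv0$ or $u=\pm U_c(x_n)$. For $q=0$, one-dimensional symmetry in a half-space was proved in \cite{FPS2}.
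}\end{rem}

The proof of Theorem~\ref{thm1}(i) has three stages. We first show that a suitable function $v=\psi(u)$ satisfies $|\nabla v|\le1$. With this exact constant, and with no larger one, the equation for $v$ shows that $v^+$ and $v^-$ are subharmonic. Next, the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF} shows that $v$ is close to a linear function at every large scale. The direction of this function might a priori rotate with the scale. Finally, we compare $u(x)$ with the maximum of $u$ over a ball whose centre and radius depend on $x$ and follow that rotation. Shrinking these balls continuously confines $\nabla u$ to an arbitrarily narrow cone.

Several ideas come from earlier work. The rough gradient bound is a Bernstein estimate of the kind used in \cite{FPS,BV}. The sharp bound is in the spirit of Modica's inequality \cite{Mo}, and we prove it with a two-point function, as in \cite{IL,AX}. The formula of \cite{ACF} was used for one-dimensional symmetry in \cite{Wang}, and was applied to the two ends of an unbounded solution in \cite{SZ}. Maxima over balls of variable radius were introduced by Caffarelli \cite{Ca} for free boundary problems. Theorem~\ref{thm2}(i) also uses the doubling method of \cite{PQS}.

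\medskip

The symmetry result does not depend on scale invariance. We prove it for
\be\label{gen}
-\Delta u=f(u)|\nabla u|^p\quad\text{in }\R^n,
\ee
and we write $F(s)=\int_0^sf$.

\begin{thm}\label{thm3}
Let $p>2$ and let $f\in C(\R)$ be nondecreasing. Assume that there are $s_0,K>0$ such that $f$ is $C^1$ on $\{|s|\ge s_0\}$ and
\be\label{hyp}
sf(s)>0,\qquad \frac{sf'(s)}{f(s)}\le K\qquad\text{for }|s|\ge s_0 .
\ee
Then every nonconstant solution of \eqref{gen} has the form $u(x)=U(e\cdot x)$, where $e\in S^{n-1}$ and $U$ is an increasing bijection of $\R$ such that
$$(U')^{2-p}=c+(p-2)F(U)$$
for some constant $c>-(p-2)\min F$.
\end{thm}

\begin{rem}{\rm
Theorem~\ref{thm3} covers finite sums $\sum a_i|s|^{q_i-1}s$ with $a_i,q_i>0$, bounded functions such as $\arctan s$, and nonlinearities that vanish on an interval. We do not know whether the monotonicity of $f$, or the upper bound in \eqref{hyp}, can be dropped.
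}\end{rem}

\section{Proofs}

We need three lemmas. The first compares $|\nabla u|$ with solutions of the ordinary differential equation
\be\label{ode}
\mu'+f(s)\mu^{p-1}=\delta g(s),\qquad g(s):=2-\tanh s,\quad \delta>0 .
\ee
What matters is that $g$ is strictly decreasing and $1<g<3$. For $\delta=0$, \eqref{ode} describes the slope of a one-dimensional solution as a function of its height.

\begin{lem}\label{lem1}
Let $p>1$, and let $f\in C(\R)$ be positive and nondecreasing for large $s$. Let $u$ be a solution of \eqref{gen} such that
\be\label{high}
\lim_{b\to\infty}\ \sup_{\{u\ge b\}}f(u)|\nabla u|^{p-1}=0,
\ee
with the convention $\sup\emptyset=0$. Let $a\in[-\infty,\infty)$, and let $\mu$ be a positive solution of \eqref{ode} on $(a,\infty)$ with $1/\mu$ integrable near $a$. Assume that either $\mu(s)\to\infty$ as $s\to a$, or $a<\inf u$. Then $|\nabla u|\le\mu(u)$ in $\{u>a\}$.
\end{lem}

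In the next two lemmas $p$ and $f$ are as in Theorem~\ref{thm3}. We fix a zero $s_*\in(-s_0,s_0)$ of $f$, and define a nondecreasing function $\psi\in C^1(\R)$ by
$$\psi=0\ \text{ on }[-s_0,s_0],\qquad
\psi'(s)=\bigl[(p-2)\bigl(F(s)-F(\pm s_0)\bigr)\bigr]^{\frac1{p-2}}\ \text{ for }\pm s>s_0 .$$

\begin{lem}\label{lem2}
Let $u$ solve \eqref{gen} and set $v=\psi(u)$. Then $|\nabla v|\le1$ in $\R^n$, and the functions $v^\pm=\max(\pm v,0)$ are subharmonic. If $u$ is not constant, then $u(\R^n)=\R$.
\end{lem}

\begin{lem}\label{lem3}
Let $n\ge2$, let $u$ be a nonconstant solution of \eqref{gen} with $u(0)=s_*$, and set $v=\psi(u)$. There is a smooth map $r\mapsto e(r)\in S^{n-1}$, defined for large $r$, such that, as $r\to\infty$,
\begin{gather}
r|e'(r)|+r^2|e''(r)|\to0,\label{flat1}\\
\eps(r):=r^{-1}\sup_{|y|\le2r}|v(y)-e(r)\cdot y|\to0,\label{flat2}\\
\sup\bigl\{|\nabla v(y)-e(r)|:\ |y|\le2r,\ |e(r)\cdot y|\ge\eta r\bigr\}\to0
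\quad\text{for each }\eta>0.\label{flat3}
\end{gather}
\end{lem}

We shall use the following result; see \cite{ACF} and \cite[Theorems 2.4 and 2.9]{PSU}. Let $n\ge2$, and let $w_1,w_2\ge0$ be continuous subharmonic functions in $\R^n$ with $w_1w_2\equiv0$ and $w_1(0)=w_2(0)=0$. Then
\be\label{acf}
J(r;w_1,w_2)=\frac1{r^4}\int_{B_r}\frac{|\nabla w_1|^2}{|x|^{n-2}}\,dx\int_{B_r}\frac{|\nabla w_2|^2}{|x|^{n-2}}\,dx
\ee
is nondecreasing in $r$. If $J$ is a positive constant, then $w_1=\alpha_1(e\cdot x)^+$ and $w_2=\alpha_2(e\cdot x)^-$ for some $e\in S^{n-1}$ and $\alpha_1,\alpha_2>0$.

\begin{proof}[Proof of Lemma~\ref{lem1}]
There are arbitrarily large $b$ with $f(b)\mu(b)^{p-1}\ge\delta/2$. Otherwise \eqref{ode} would give $\mu'\ge\delta/2$ for large $s$, and then $f\mu^{p-1}\to\infty$, a contradiction. By \eqref{high} and the monotonicity of $f$, every sufficiently large such $b$ satisfies
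$$|\nabla u|\le\mu(b)/2\quad\text{in }\{u\ge b\}.$$
Fix one of these $b$. It suffices to prove the estimate in $\Omega=\{a<u<b\}$.

Put $\chi(s)=\int_a^s d\tau/\mu(\tau)$ on $(a,b]$, and $\chi(s)=0$ for $s\le a$. Extend $\chi$ to $[b,\infty)$ as a bounded $C^1$ function with $0\le\chi'\le1/\mu(b)$. Then $z=\chi(u)$ is bounded and $C^1$ in $\R^n$, and $|\nabla z|\le1/2$ outside $\Omega$. In $\Omega$ it is $C^2$ and satisfies
\be\label{eqz}
\Delta z=-\mu'(u)|\nabla z|^2-f(u)\mu(u)^{p-1}|\nabla z|^p .
\ee
We have to show that $z$ is $1$-Lipschitz. If it is not, there is $\gamma>0$ such that, for all small $\eps>0$, the function
$$Z(x,y)=z(x)-z(y)-|x-y|-\eps(1+|x|^2)^{1/2}$$
has a maximum $\ge\gamma$, attained at a point $(x,y)$ depending on $\eps$. There $x\ne y$, and therefore
$$|\nabla z(y)|=1,\qquad \bigl||\nabla z(x)|-1\bigr|\le\eps .$$
In particular $x,y\in\Omega$. Since $h\mapsto Z(x+h,y+h)$ is maximal at $h=0$,
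$$\Delta z(x)-\Delta z(y)\le n\eps .$$

As $z(x)\ge\gamma$, the value $u(x)$ stays in a compact subset of $(a,b]$ that does not depend on $\eps$. Hence \eqref{ode} and \eqref{eqz} give
$$\Delta z(x)=-\delta g(u(x))+O(\eps),\qquad \Delta z(y)=-\delta g(u(y)).$$
Thus $g(u(y))-g(u(x))\le C\eps$. On the other hand, $z(x)-z(y)\ge\gamma$ and $\chi$ is uniformly continuous and nondecreasing. So $u(y)\le u(x)-\gamma'$ for some $\gamma'>0$ independent of $\eps$. Since $g$ is strictly decreasing and $u(x)$ stays bounded, we reach a contradiction as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
The assumptions are invariant under the change $(u,f(s))\mapsto(-u,-f(-s))$. It is therefore enough to study $v^+$ and to show that solutions bounded below are constant. Here $c,C$ denote positive constants depending only on $n,p,f$.

\smallskip
{\it Step 1. The equation for $v^+$.} Let $s>s_0$ and $\tau=s-s_0$. By \eqref{hyp} we have $f(s)\le2^Kf(s_0+\tau/2)$, so that
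$$c\tau f(s)\le F(s)-F(s_0)\le\tau f(s).$$
Since $\psi''/\psi'=f/[(p-2)(F-F(s_0))]$, it follows that
\be\label{psi}
\frac c\tau\le\frac{\psi''}{\psi'}\le\frac C\tau,\qquad\text{and hence}\qquad c\tau\psi'\le\psi\le\tau\psi' .
\ee
Define $h\in C^1(0,\infty)$ by $h(\psi(s))=\psi''/(\psi')^2=f(\psi')^{1-p}$. We have
$$\frac{h'(\psi)\psi'}{h(\psi)}=\frac{f'}f-(p-1)\frac{\psi''}{\psi'},\qquad 0\le\frac{f'}f\le\frac K\tau .$$
Together with \eqref{psi}, this gives
\be\label{h}
c/t\le h(t)\le C/t,\qquad |h'(t)|\le C/t^2\qquad(t>0).
\ee
The function $V=v^+$ is $C^1$ in $\R^n$, and $\nabla V=0$ on $\{V=0\}$. By \eqref{gen},
\be\label{eqv}
\Delta V=h(V)G(w)\ \text{ in }\{V>0\},\qquad w=|\nabla V|^2,\quad G(w)=w-w^{p/2}.
\ee

\smallskip
{\it Step 2. A rough bound.} We claim that $|\nabla V|\le C$. The right-hand side of \eqref{eqv} is $C^1$, so $V\in W^{3,r}_{loc}(\{V>0\})$ for all $r<\infty$, and
$$\tfrac12\Delta w=|D^2V|^2+h'(V)wG(w)+h(V)G'(w)\nabla V\cdot\nabla w .$$
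In particular the distribution $\Delta w$ is a continuous function, so the usual sign condition on the Laplacian holds at maximum points. We use $|D^2V|^2\ge(\Delta V)^2/n$, \eqref{h} and the inequality $p>1+p/2$. They give a constant $w_0=w_0(n,p,f)>1$ such that
\be\label{boch}
\Delta w\ge c\,\frac{w^p}{V^2}-C\,\frac{w^{(p-1)/2}}V\,|\nabla w|\qquad\text{where }w\ge w_0 .
\ee

Let $\zeta=1-|x|^2/R^2$, and let $M=\max_{\overline B_R}\zeta|\nabla V|$ be attained at $\bar x$. Suppose that $M^2>w_0$. At $\bar x$ we then have $\zeta>0$, $V>0$ and $w>w_0$. As $\zeta^2w$ is maximal there,
$$|\nabla w|\le\frac{Cw}{R\zeta},\qquad \Delta w\le\frac{Cw}{(R\zeta)^2}\qquad\text{at }\bar x .$$
Inserting this in \eqref{boch} and using Young's inequality, we find
$$|\nabla V|^{p-1}\le \frac{CV}{R\zeta}\qquad\text{at }\bar x .$$
Integration of $|\nabla V|\le M/\zeta$ along $[0,\bar x]$ gives $V(\bar x)\le V(0)+MR\log(4/\zeta(\bar x))$. Since $p>2$,
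$$M^{p-1}\le C\zeta(\bar x)^{p-2}\Bigl(\frac{V(0)}R+M\log\frac4{\zeta(\bar x)}\Bigr)\le C\Bigl(\frac{V(0)}R+M\Bigr).$$
Taking $R>V(0)$, we get $|\nabla V(0)|\le M\le C$. The origin is arbitrary, so the claim follows.

Where $u\ge2s_0$, the claim gives $|\nabla u|^{p-2}\le C/(uf(u))$. Since $f(u)\ge f(s_0)$ there, \eqref{high} holds.

\smallskip
{\it Step 3. The sharp bound.} Let $Y_\delta$ solve
$$Y_\delta'=(p-2)\bigl(f-\delta g\,Y_\delta^{\frac{p-1}{p-2}}\bigr),\qquad Y_\delta(s_0)=0 .$$
Since $f>0$ on $[s_0,\infty)$, this solution is global and $0<Y_\delta\le(\psi')^{p-2}$ on $(s_0,\infty)$. Consequently $Y_\delta\to(\psi')^{p-2}$ locally uniformly as $\delta\to0$. The function $\mu=Y_\delta^{-1/(p-2)}$ solves \eqref{ode} and tends to $\infty$ at $a=s_0$. Lemma~\ref{lem1} gives $Y_\delta(u)|\nabla u|^{p-2}\le1$ in $\{u>s_0\}$. Letting $\delta\to0$, we obtain $|\nabla V|\le1$.

Thus $G(w)\ge0$. By \eqref{eqv}, the nonnegative continuous function $V$ is subharmonic where it is positive, and hence in $\R^n$.

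\smallskip
{\it Step 4. Solutions bounded below.} Suppose that $a:=\inf u-1$ is finite, and solve \eqref{ode} for $s\ge a$ with $\mu(a)=\delta$. The solution stays positive because $\delta g>0$. It satisfies $\mu'\le|f(a)|\mu+3\delta$ as long as $\mu\le1$, and $\mu'\le3\delta$ for $s\ge s_0$. Hence it is global for small $\delta$, and it tends to $0$ pointwise as $\delta\to0$. Lemma~\ref{lem1} gives $\nabla u\equiv0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem3}]
Put $v_r(y)=v(ry)/r$. By Lemma~\ref{lem2}, both $v^+$ and $v^-$ are subharmonic, $1$-Lipschitz and not identically zero. They vanish at the origin. Hence $J(r;v^+,v^-)$ increases to a limit $J_\infty\in(0,\infty)$.

Take any sequence $r_j\to\infty$. Along a subsequence, $v_{r_j}\to W$ locally uniformly, where $W$ is $1$-Lipschitz and $W^\pm$ are subharmonic. For $D_j=v_{r_j}^\pm-W^\pm$ and $\varphi\in C_c^\infty(\R^n)$ we have
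$$\int\varphi|\nabla D_j|^2=-\int D_j\nabla\varphi\cdot\nabla D_j-\int\varphi D_j\,d(\Delta D_j)\to0,$$
because the nonnegative measures $\Delta v_{r_j}^\pm$ have locally bounded mass. As the gradients are uniformly bounded, we may pass to the limit in \eqref{acf}:
$$J(r;W^+,W^-)=\lim_j J(rr_j;v^+,v^-)=J_\infty\qquad\text{for all }r>0 .$$
Therefore $W=\alpha_1(e\cdot y)^+-\alpha_2(e\cdot y)^-$, with $e\in S^{n-1}$ and $\alpha_1,\alpha_2\in(0,1]$.

On a compact subset of $\{e\cdot y>0\}$ and for large $j$, \eqref{h} and \eqref{eqv} give
$$0\le c\,G(|\nabla v_{r_j}|^2)/v_{r_j}\le\Delta v_{r_j}\le C/v_{r_j}.$$
So the convergence holds in $C^1_{loc}(\{e\cdot y>0\})$. In the limit we get $c\,G(\alpha_1^2)/W\le\Delta W=0$, which forces $\alpha_1=1$. In the same way $\alpha_2=1$. Thus every sequence $r_j\to\infty$ has a subsequence along which, for some $e\in S^{n-1}$,
\be\label{blow}
v_{r_j}\to e\cdot y\quad\text{in }C_{loc}(\R^n)\text{ and in }C^1_{loc}(\{e\cdot y\ne0\}).
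\ee

Fix $\varphi\in C_c^\infty(\R^n)$ with $\int\varphi=1$, and set
$$E(r)=\int\varphi\,\nabla v_r\,dy=-r^{-n-1}\int v(x)\,(\nabla\varphi)(x/r)\,dx .$$
This is a smooth function of $r$. For $i=1,2$ we have $r^iE^{(i)}(r)=\int v_r\varphi_i\,dy$, with vector fields $\varphi_i\in C_c^\infty$ that depend only on $\varphi$. These integrals vanish when $v$ is linear, since $E$ is then constant. Along a sequence as in \eqref{blow} we therefore have
$$E(r_j)\to e,\qquad r_jE'(r_j)\to0,\qquad r_j^2E''(r_j)\to0 .$$
Hence $|E(r)|\to1$ as $r\to\infty$, and $e(r)=E(r)/|E(r)|$ satisfies \eqref{flat1}--\eqref{flat3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $u$ be a nonconstant solution. By Lemma~\ref{lem2} we may assume that $u(0)=s_*$. In Steps 1--4 we take $n\ge2$, and we let $v$, $e(r)$ and $\eps(r)$ be as in Lemma~\ref{lem3}.

\smallskip
{\it Step 1. A family of comparison functions.} For $0<\sigma\le1/32$ put
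$$\Phi_\sigma(s)=s+10\sigma|s-s_*| .$$
This function is increasing and convex. By \eqref{psi} and its analogue for $s<-s_0$, we have $(1+|s|)\psi'(s)\le C(1+|\psi(s)|)$ on $\R$. Also $|s-s_*|\le2|\Phi_\sigma(s)-s_*|$. Differentiating $\psi(\Phi_\sigma(s))$ in $\sigma$ and using Gronwall's lemma, we find $C_0=C_0(p,f)$ such that
\be\label{cost}
\psi(\Phi_\sigma(s))\le\psi(s)+C_0\sigma(1+|\psi(s)|),\qquad s\in\R .
\ee

Fix $\theta\in(1/2,1)$. Choose $\eta\in(0,1/8]$ so small that
\be\label{eta}
(1+2C_0)\eta\le(1-\theta)/2,\qquad 1/\eta>C_1,
\ee
where $C_1=C_1(n)$ is the constant in \eqref{gain} below. Set $\sigma_0=\eta/4$. Finally, let $R$ be large, depending on $u,\theta,\eta$. In particular, $r|e'(r)|+r^2|e''(r)|\le1/8$ for $r\ge R$. We define the following functions of $x$:
$$\ell=(R^2+|x|^2)^{1/2},\qquad X=\ell\,e(\ell),\qquad t=\frac{e(\ell)\cdot x}{\ell},\qquad
\rho=\ell\Bigl(\theta+\frac{t^2}\eta\Bigr).$$
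We work in the closed set $\Sigma=\{|t|\le\eta\}$. We have
$$DX=(e+\ell e')\otimes\nabla\ell,\qquad \ell\,\nabla t=e+(e'\cdot x-t)\nabla\ell .$$
Hence, in $\Sigma$,
$$\|DX\|\le\tfrac98,\qquad \tfrac34\le\ell|\nabla t|\le\tfrac54,\qquad
\ell|\Delta X|+\ell|\Delta\ell|+\ell^2|\Delta t|\le C(n),$$
where $\|\cdot\|$ is the operator norm. Moreover,
$$\Delta\rho=\frac{2\ell}\eta|\nabla t|^2+\Bigl(\theta+\frac{t^2}\eta\Bigr)\Delta\ell
+\frac{2t}\eta\bigl(2\nabla\ell\cdot\nabla t+\ell\Delta t\bigr).$$
It follows that, in $\Sigma$,
\be\label{rho}
\theta\ell\le\rho\le(\theta+\eta)\ell\le\ell,\qquad \|DX\|+|\nabla\rho|\le5,
\ee
and
\be\label{gain}
\Delta\rho-|\Delta X|-\frac{400\,n}\rho\ge\frac1\ell\Bigl(\frac1\eta-C_1\Bigr)>0 .
\ee

For $x\in\Sigma$ and $0<\sigma\le\sigma_0$, let $\mathcal B_\sigma(x)$ be the closed ball with centre $x-\sigma X(x)$ and radius $\sigma\rho(x)$. Set
$$u_\sigma(x)=\Phi_\sigma\Bigl(\max_{\mathcal B_\sigma(x)}u\Bigr),$$
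which is continuous in $(\sigma,x)$. We shall prove that, if $R$ is large enough,
\be\label{claim}
u_\sigma<u\ \text{ in }\Sigma\qquad\text{for all }\sigma\in(0,\sigma_0].
\ee

\smallskip
{\it Step 2. Consequences of flatness.} Let $x\in\Sigma$, write $\ell=\ell(x)$ and $e=e(\ell)$, and let $y$ be a maximum point of $u$ in $\mathcal B_\sigma(x)$. By \eqref{rho},
$$|y-x|\le2\sigma\ell\le\eta\ell/2,\qquad e\cdot(y-x)\le-(1-\theta-\eta)\sigma\ell .$$
Thus $|y|\le2\ell$ and $|e\cdot y|\le3\eta\ell/2$. For large $R$, \eqref{flat2} then gives $1+|v(y)|\le2\eta\ell$. From \eqref{cost} and \eqref{eta} we deduce that
$$\psi(u_\sigma(x))-\psi(u(x))\le\mathcal E-\frac{1-\theta}2\,\sigma\ell,\qquad
\mathcal E:=v(y)-v(x)-e\cdot(y-x).$$
Since $\psi$ is nondecreasing, $u_\sigma(x)<u(x)$ whenever the right-hand side is negative.

By \eqref{flat2} we have $\mathcal E\le2\eps(\ell)\ell$. Hence
\be\label{far}
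u_\sigma(x)<u(x)\qquad\text{if }\ \eps(\ell(x))<(1-\theta)\sigma/4 .
\ee
If $|t(x)|=\eta$, then $|e\cdot y'|\ge\eta\ell/2$ for every $y'\in[x,y]$. By \eqref{flat3}, for $R$ large independently of $\sigma$, we have $|\nabla v-e|\le(1-\theta)/8$ on this segment. So $\mathcal E\le(1-\theta)\sigma\ell/4$, and
\be\label{side}
u_\sigma(x)<u(x)\qquad\text{if }\ |t(x)|=\eta,\quad 0<\sigma\le\sigma_0 .
\ee

For large $R$, \eqref{far} shows that $u_{\sigma_0}<u$ in all of $\Sigma$. It also shows that, for each $\sigma_1>0$, there is a compact set outside which $u_\sigma<u$ for all $\sigma\in[\sigma_1,\sigma_0]$. Suppose that \eqref{claim} fails. Decreasing $\sigma$ from $\sigma_0$, we then find $\sigma>0$ and $x_0\in\Sigma$ such that
\be\label{touch}
u_\sigma\le u\ \text{ in }\Sigma,\qquad u_\sigma(x_0)=u(x_0).
\ee
By \eqref{side}, $x_0$ is an interior point of $\Sigma$.

\smallskip
{\it Step 3. Interior contact is impossible.} The function $u$ solves $\Delta u+b\cdot\nabla u=0$, with the continuous coefficient $b=f(u)|\nabla u|^{p-2}\nabla u$. By unique continuation \cite{Ar}, it is not constant on any ball. Let $y_0$ be a maximum point of $u$ in $\mathcal B_\sigma(x_0)$, and put $s=u(y_0)$. By the strong maximum principle and Hopf's lemma,
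$$y_0=x_0-\sigma X(x_0)+\sigma\rho(x_0)\nu,\qquad \nabla u(y_0)=\xi\nu,\qquad |\nu|=1,\quad\xi>0 .$$

We construct a map $x\mapsto y(x)\in\mathcal B_\sigma(x)$ with $y(x_0)=y_0$ whose differential at $x_0$ is conformal. Set
$$S=\sigma\bigl(\nu\otimes\nabla\rho-DX\bigr)(x_0),\qquad \omega=\nu+S^{T}\nu,\qquad\lambda=|\omega| .$$
By \eqref{rho} we have $\|S\|\le5\sigma$. Hence $|\lambda-1|\le5\sigma$ and $|\omega/\lambda-\nu|\le10\sigma$. Choose a rotation $O$ with $O^T\nu=\omega/\lambda$ and $\|O-I\|\le10\sigma$, and put
$$A=\frac{\lambda O-I-S}{\sigma\rho(x_0)} .$$
Then $A^T\nu=0$ and $\|A\|\le20/\rho(x_0)$. For $x$ near $x_0$, define
$$N(x)=\frac{\nu+A(x-x_0)}{|\nu+A(x-x_0)|},\qquad y(x)=x-\sigma X(x)+\sigma\rho(x)N(x)\in\mathcal B_\sigma(x).$$
At $x_0$ we have $DN=A$. Since $|N|\equiv1$, we also have $\nu\cdot\Delta N=-\sum A_{ij}^2\ge-400n/\rho^2$ there. Therefore, at $x_0$,
$$Dy=\lambda O,\qquad
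\nu\cdot\Delta y=\sigma\bigl(\Delta\rho-\nu\cdot\Delta X+\rho\,\nu\cdot\Delta N\bigr)>0,$$
by \eqref{gain}. The function $W(x)=u(y(x))$ thus satisfies
\be\label{W}
|\nabla W(x_0)|=\lambda\xi,\qquad
\Delta W(x_0)=\lambda^2\Delta u(y_0)+\xi\,\nu\cdot\Delta y(x_0)>-\lambda^2f(s)\xi^p .
\ee

Let $\kappa=1+10\sigma$ if $s\ge s_*$, and $\kappa=1-10\sigma$ if $s<s_*$. By \eqref{touch},
$$u\ge\Phi_\sigma(W)\ge s_*+\kappa(W-s_*)\qquad\text{near }x_0,$$
with equality at $x_0$. Hence $\nabla u=\kappa\nabla W$ and $\Delta u\ge\kappa\Delta W$ at $x_0$. Using \eqref{gen} and \eqref{W}, and dividing by $\kappa\lambda^2\xi^p$, we get
\be\label{contr}
\kappa(\kappa\lambda)^{p-2}f(u(x_0))<f(s).
\ee
If $s\ge s_*$, then $f(u(x_0))\ge f(s)\ge0$, $\kappa\ge1$ and $\kappa\lambda\ge(1+10\sigma)(1-5\sigma)\ge1$. If $s<s_*$, then $s\le u(x_0)<s_*$, so that $f(s)\le f(u(x_0))\le0$; moreover $\kappa\le1$ and $\kappa\lambda\le(1-10\sigma)(1+5\sigma)\le1$. In both cases \eqref{contr} is false. This proves \eqref{claim}.

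\smallskip
{\it Step 4. Symmetry.} Since $\Phi_\sigma(s)\ge s$, \eqref{claim} implies that $u\le u(x)$ on $\mathcal B_\sigma(x)$. Letting $\sigma\to0$, we obtain $X\cdot\nabla u\ge\rho|\nabla u|$, and hence
$$e(\ell(x))\cdot\nabla u(x)\ge\theta|\nabla u(x)|,\qquad x\in\Sigma .$$
A given point $x$ belongs to $\Sigma$ once $R\ge|x|/\eta$. By \eqref{flat1}, $e(\ell(x))-e(R)\to0$ as $R\to\infty$. Let $e_\theta$ be a limit point of $e(R)$. Then $e_\theta\cdot\nabla u\ge\theta|\nabla u|$ in $\R^n$. Now let $\theta\to1$, and let $e$ be a limit point of $e_\theta$. We obtain $\nabla u=|\nabla u|\,e$, so that $u(x)=U(e\cdot x)$.

\smallskip
{\it Step 5. The profile.} Now let $n\ge1$. We have $-U''=f(U)|U'|^p$ and $U$ is not constant, so $U'$ never vanishes. Changing the sign of $e$ if necessary, we may assume that $U'>0$. Then $(U')^{2-p}-(p-2)F(U)$ has zero derivative, and so equals a constant $c$. Since $U(\R)=\R$ by Lemma~\ref{lem2}, we have $c+(p-2)F>0$ on $\R$.
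\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
(i) Apply Theorem~\ref{thm3} with $f(s)=|s|^{q-1}s$. Here $\min F=0$, so $c>0$. Integration of the equation for $U$ shows that $U$ is a translate of the function $U_c$ in \eqref{Uc}.

\smallskip
(ii) The map $\Psi$ is a $C^2$ diffeomorphism of $\R$, and
$$\Delta\Psi(u)=\Psi'(u)\bigl(\Delta u+|u|^{q-1}u|\nabla u|^2\bigr).$$

\smallskip
(iii) It is enough to take $n=2$. In the quadrant $Q=(0,\infty)^2$, the function $d=x_1x_2/|x|$ satisfies
$$\frac14\le|\nabla d|^2\le1,\qquad \Delta d=-\frac{3d}{|x|^2}\ge-\frac{3|\nabla d|^2}d .$$
Since $p<2$, we can fix $\gamma>1$ with $\gamma(p-1)\le1$. Choose $H\in C^2([0,\infty))$ with $H'>0$ on $(0,\infty)$, $H(t)=t^4$ on $[0,1]$ and $H'(t)=t^{-\gamma}$ for $t\ge2$. Then $H$ is bounded. The expression $H''-3H'/t$ vanishes on $(0,1]$ and equals $-(\gamma+3)t^{-\gamma-1}$ for $t\ge2$. As $\gamma p\le\gamma+1$, for large $\Lambda$ we have
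$$H''-3H'/t+\Lambda^{2-p}H^q(H')^p\ge0\qquad\text{on }(0,\infty).$$
Since $|\nabla d|^p\ge|\nabla d|^2$, the function $\underline u=H(d/\Lambda)\in C^2(\overline Q)$ is a subsolution in $Q$. It is positive in $Q$ and vanishes on $\partial Q$. The constant $\overline u=\sup H$ is a supersolution.

Consider a Dirichlet problem in a bounded domain, with a right-hand side that grows at most quadratically in the gradient. By \cite{BMP}, an ordered pair of Lipschitz sub- and supersolutions encloses a bounded weak solution. Applying this to the unknown $u-\underline u$, we obtain weak solutions $u_j$ in $Q_j=(0,j)^2$ with
$$\underline u\le u_j\le\overline u\ \text{ in }Q_j,\qquad u_j=\underline u\ \text{ on }\partial Q_j .$$
Odd reflection in both axes extends $u_j$ to a weak solution in $(-j,j)^2$. These solutions are uniformly bounded. By the interior gradient and H\"older estimates in \cite[Chapter~4]{LU} and Schauder theory, a subsequence converges in $C^2_{loc}(\R^2)$. The limit is a bounded solution with the sign of $x_1x_2$, and such a function is not one-dimensional.
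\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) Set $\alpha=(2-p)/(p+q-1)$, so that $\alpha+1>0$, and put
$$M[u]=|\nabla u|^{\frac1{\alpha+1}}+|u|^q|\nabla u|^{p-1}.$$
The scaling $u\mapsto\lambda^\alpha u(x_0+\lambda\,\cdot)$ preserves \eqref{even} and multiplies $M$ by $\lambda$. We first show that, for any sequence of solutions $u_j$ in $B_j$ with $M[u_j]\le2$,
\be\label{star}
|u_j(0)|\to\infty\quad\Longrightarrow\quad M[u_j](0)\to0 .
\ee
Indeed, the gradients of the $u_j$ are uniformly bounded, so $u_j/u_j(0)\to1$ locally uniformly. The functions $w_j=|u_j(0)|^{q/(p-1)}(u_j-u_j(0))$ therefore have locally uniformly bounded gradients, and they satisfy
$$-\Delta w_j=|u_j/u_j(0)|^q\,|\nabla w_j|^p .$$
By elliptic estimates, every subsequence has a further subsequence converging in $C^1_{loc}$ to a classical solution of $-\Delta w=|\nabla w|^p$ in $\R^n$. This limit is constant by Lions' theorem \cite{Lions}. Hence $\nabla w_j(0)\to0$, which gives \eqref{star}.

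Suppose that \eqref{even} has a nonconstant solution $u$, and write $M=M[u]$. For each $j$ there is a point $x_j$ with
$$M(x_j)>0,\qquad M\le2M(x_j)\ \text{ in }B\bigl(x_j,\,j/M(x_j)\bigr).$$
Otherwise, starting from a point where $M>0$ and doubling repeatedly, we would obtain a convergent sequence along which $M\to\infty$. Rescaling at $x_j$ with $\lambda=1/M(x_j)$ gives solutions $u_j$ with $M[u_j](0)=1$ and $M[u_j]\le2$ in $B_j$. By \eqref{star}, the values $u_j(0)$ are bounded. A subsequence then converges in $C^1_{loc}$ to a solution of \eqref{even}, again denoted by $u$, such that
$$M[u](0)=1,\qquad M[u]\le2\ \text{ in }\R^n .$$
Applying \eqref{star} to translates of $u$, we see that \eqref{high} holds with $f(s)=|s|^q$.

Let $s_1=\min(-1,u(0))$, and let $\mu$ be the maximal solution of \eqref{ode} with $\mu(s_1)=(6\delta)^{1/(p-1)}$. For $s\ge s_1$ it is global and
$$0<\mu(s)\le\mu(s_1)+3\delta(s-s_1).$$
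As $s$ decreases from $s_1$, the inequalities
$$\mu^{p-1}\ge6\delta,\qquad \mu'\le-\tfrac12|s|^q\mu^{p-1}\le-3\delta|s|^q$$
persist. So $\mu\to\infty$ at the left endpoint $a$ of its interval of existence. If $a=-\infty$, then $\mu\ge c|s|^{q+1}$ near $a$. In either case $1/\mu$ is integrable near $a$. Lemma~\ref{lem1} gives $|\nabla u(0)|\le\mu(u(0))$. Letting $\delta\to0$, we get $\nabla u(0)=0$, which contradicts $M[u](0)=1$.

\smallskip
(ii) Solutions are superharmonic, so a nonnegative nonconstant solution is positive. It remains to show that $u$ is constant if $w=-u$ is positive at some point, say at the origin. We use a barrier of Keller--Osserman type. Let
$$\gamma=\frac{2-p}{p+q-1},\qquad \zeta=1-\frac{r^2}{R^2},\qquad \phi=\eps\zeta^{-\gamma},\qquad r=|x|,\quad 0<\eps<1 .$$
For $0<r<R$ we have $0<\phi'\le C\phi/(r\zeta)$ and $\Delta\phi\le C\phi'/(r\zeta)$, with $C=C(n,p,q)$. As $p\le1$, this gives
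$$\Delta\phi\le\Theta\,|\nabla\phi|^p,\qquad \Theta:=C\phi^{1-p}(r\zeta)^{p-2}.$$
Choose $r_0$, independent of $\eps$ and $R$, so large that $\Theta\le w(0)^q$ where $r\ge r_0$ and $\zeta\ge1/2$. Where $\zeta\le1/2$ we have $r\ge R/\sqrt2$, so that $\Theta=C\eps^{1-p-q}r^{p-2}\phi^q\le\phi^q$ if $R$ is large. With $w_0=\max_{\overline B_{r_0}}w$, the function $W=w_0+\phi$ thus satisfies
$$\Delta W\le W^q|\nabla W|^p\qquad\text{for }r_0<r<R .$$
If $w-W$ were positive somewhere in $B_R$, its maximum would be attained in this annulus. At that point $\nabla w=\nabla W\ne0$ and $\Delta w=w^q|\nabla W|^p>\Delta W$, which is impossible. Hence $w\le w_0+\phi$ in $B_R$. Letting $R\to\infty$ and then $\eps\to0$, we obtain $w\le w_0$ in $\R^n$. The subharmonic function $w$ attains its maximum, and is therefore constant.
\end{proof}

\end{document}
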